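\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{\bf Subordination and Two Series Tests for Hunt's Hypothesis (H)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be a standard process and let $\tau$ be an independent subordinator with Laplace exponent $\phi$. Hu, Sun and Wang proved that if $\tau$ has positive drift, then $(X_{\tau_t})$ satisfies Hunt's hypothesis (H) exactly when $X$ does. We weaken their assumption to $\liminf_{r\to\infty}r\phi'(r)/\phi(r)>0$ and show that $(X_{\tau_t})$ then satisfies (H) if and only if $X$ does or $\tau$ has no drift. No lower bound on $r\phi'/\phi$ that tends to zero is sufficient. In particular, subordination can destroy (H). The proofs rest on two tests for a L\'evy process on $\R^d$ with exponent $\psi$. Let $\alpha_k$ be the infimum of $\re\psi/|\psi|$ on $\{2^k<|\psi|\le 2^{k+1}\}$. If $\sum\alpha_k=\infty$ and resolvent densities exist, then (H) holds. If $\sum\sqrt{\alpha_k}<\infty$, then (H) fails.
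\end{abstract}

\section{Introduction and main results}

Probabilistic potential theory has two basic notions of a small set, and Hunt's hypothesis (H) asks that they agree. For processes in duality it is equivalent, under the usual regularity assumptions, to classical principles such as the bounded maximum principle. See Blumenthal and Getoor \cite{BG68} and the survey of Hu and Sun \cite{HS21}.

Let $X=(X_t,P^x)$ be a standard process on a locally compact space $E$ with a countable base, and put $T_B=\inf\{t>0:X_t\in B\}$. A nearly Borel set $B$ is thin if $P^x(T_B=0)=0$ for all $x$, and polar if $P^x(T_B<\infty)=0$ for all $x$. Given a Borel measure $m$, it is $m$-essentially polar if $P^x(T_B<\infty)=0$ for $m$-a.e.\ $x$. The same names are used for subsets of such sets. A countable union of thin sets is semipolar. Hypothesis (H) requires all semipolar sets to be polar, and $(H_m)$ requires them to be $m$-essentially polar.

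Getoor conjectured that L\'evy processes satisfy (H), apart from very asymmetric ones such as uniform motion. Write $E^0e^{i\langle z,X_t\rangle}=e^{-t\psi(z)}$. Kanda \cite{Ka76} and Forst \cite{F75} obtained (H) from the sector condition $|\im\psi|\le C(1+\re\psi)$ and a density assumption. Rao \cite{R88} showed that, when resolvent densities exist, it suffices to have
\begin{equation}\label{rao}
|1+\psi|\le(1+\re\psi)f(1+\re\psi),\qquad \int_1^\infty\frac{d\lambda}{\lambda f(\lambda)}=\infty,
\end{equation}
for a positive increasing function $f$. Extensions, and criteria involving all measures of finite energy, are given in \cite{HSZ15,HS16}. Very recently, Sun \cite{S26a,S26b} constructed driftless subordinators that fail (H). His examples include some with L\'evy density between any two distinct stable densities, and some that are sums of independent subordinators satisfying (H).

Our subject is the behaviour of (H) under subordination. Throughout, a subordinator $\tau$ is unkilled and not identically zero. Its Laplace exponent is
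$$
\phi(z)=\gamma z+\int_0^\infty(1-e^{-zx})\,\Pi(dx),\qquad \re z\ge0,
$$
where $\gamma\ge0$ is the drift coefficient. We write $X_\tau=(X_{\tau_t})$, always with $\tau$ independent of $X$. Densities are taken with respect to Lebesgue measure. The following results are known.

\begin{thm}\label{known}
Let $X$ be a standard process, $m$ a Borel measure on $E$, and $\tau$ a subordinator.

(i) {\rm(Glover and Rao \cite{GR86})} If $\tau$ satisfies (H), then so does $X_\tau$.

(ii) {\rm(Hu and Sun \cite[Proposition 1.6]{HS12})} If $\gamma>0$, then $\tau$ fails (H).

(iii) {\rm(Hu, Sun and Wang \cite[Theorem 1.3]{HSW})} If $\gamma>0$, then $X_\tau$ satisfies (H) if and only if $X$ does, and likewise for $(H_m)$.
\end{thm}

Hu, Sun and Wang \cite[Remark 5.4]{HSW} observed that if all driftless subordinators satisfied (H), one would have the rule
\begin{equation}\label{rule}
X_\tau\text{ satisfies (H)}\iff X\text{ or }\tau\text{ satisfies (H)}.
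\end{equation}
Sun's examples refute this premise, but they do not decide (\ref{rule}) itself. Our first theorem proves the rule under the growth condition
\begin{equation}\label{PI}
\liminf_{r\to\infty}\frac{r\phi'(r)}{\phi(r)}>0.
\end{equation}

\begin{thm}\label{main}
Let $\tau$ be a subordinator satisfying (\ref{PI}). Then $\tau$ satisfies (H) if and only if $\gamma=0$. Moreover, for every standard process $X$ and every Borel measure $m$ on $E$,

(i) $X_\tau$ satisfies (H) if and only if $X$ satisfies (H) or $\gamma=0$;

(ii) $X_\tau$ satisfies $(H_m)$ if and only if $X$ satisfies $(H_m)$ or $\gamma=0$.
\end{thm}

The ratio in (\ref{PI}) tends to $1$ when $\gamma>0$, so this extends Theorem \ref{known}(iii). The new case is $\gamma=0$. No density or other regularity is required of $\Pi$. The second theorem shows that the assumptions of Theorems \ref{main} and \ref{known}(iii) are sharp.

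\begin{thm}\label{sharp}
(i) Let $h$ be any positive function with $h(r)\to0$ as $r\to\infty$. There are driftless subordinators $X$ and $\tau$ such that the Laplace exponent of $\tau$ satisfies $r\phi'(r)/\phi(r)\ge h(r)$ for all large $r$, $X$ satisfies (H), and $X_\tau$ fails (H). The processes $X$, $\tau$ and $X_\tau$ have $C^\infty$ transition densities.

(ii) For every driftless subordinator $\tau$ there is a subordinator $X$ such that $X$ fails (H) and $X_\tau$ satisfies (H).
\end{thm}

By part (ii), the equivalence of (H) for $X$ and for $X_\tau$ holds for all $X$ \emph{if and only if} $\gamma>0$. Also, both implications in (\ref{rule}) are false in general. Part (i) disproves ``$\Leftarrow$''. The subordinator $\tau$ of part (i) fails (H) by Theorem \ref{known}(i), and applying part (ii) to it disproves ``$\Rightarrow$''.

Both theorems come from a result on general L\'evy processes. For a L\'evy--Khintchine exponent $\psi$ on $\R^d$ and $k\ge1$, define
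$$
\alpha_k(\psi)=\inf\left\{\frac{\re\psi(z)}{|\psi(z)|}:\ 2^k<|\psi(z)|\le2^{k+1}\right\},
$$
with $\alpha_k(\psi)=1$ if there is no such $z$.

\begin{thm}\label{test}
Let $X$ be a L\'evy process on $\R^d$ with exponent $\psi$.

(i) If $X$ has resolvent densities and $\sum_k\alpha_k(\psi)=\infty$, then $X$ satisfies (H).

(ii) If $\sum_k\sqrt{\alpha_k(\psi)}<\infty$, then $X$ fails (H). In fact, for every $\sigma$-finite measure $m$ there is a Borel semipolar set $K$ with $P^x(T_K<\infty)=1$ for $m$-a.e.\ $x$.
\end{thm}

Part (i) strictly extends Rao's theorem (Remark \ref{rem}). Part (ii) is its converse up to a square root. It needs just one frequency for each dyadic size of $|\psi|$, and assumes nothing about the form of the L\'evy measure. We know of no earlier necessary condition of this kind for general L\'evy processes.

Two ideas are taken from Sun's work. One is that the phases $e^{i\langle z,X_t\rangle}$ can act as clocks, as in the example of \cite[Section 1.1]{S26b}. The other is the use of jumps on nested lattices \cite[Section 3]{S26a}, which we adopt for Theorem \ref{sharp}(i). In his examples with densities, Sun disproves (H) by estimating the energy of a Riesz product adapted to the lattices. We instead construct the semipolar set directly, from clocks with random offsets.

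Section 2 contains the proof of Theorem \ref{test}. Theorems \ref{main} and \ref{sharp} are deduced from it in Sections 3 and 4. Section 5 gives an application to arbitrary subordinators and states what is left open. The letters $c$ and $C$ denote positive constants whose values may change.

\section{Proof of Theorem \ref{test}}

\subsection{Preliminary lemmas}

This subsection prepares the proof of part (ii), so we assume $\sum_k\sqrt{\alpha_k}<\infty$, where $\alpha_k=\alpha_k(\psi)$. Fix a large integer $k_0$. For $k\ge1$ choose $z_k\in\R^d$ with
$$
8^{k+k_0}<|\psi(z_k)|\le2\cdot8^{k+k_0},\qquad
\frac{\re\psi(z_k)}{|\psi(z_k)|}\le\alpha_{3(k+k_0)}+4^{-k-k_0}\le\frac12 .
$$
Replacing $z_k$ by $-z_k$ if necessary, we have $\psi(z_k)=a_k-ib_k$ with $a_k\ge0$ and $|\psi(z_k)|/2\le b_k\le|\psi(z_k)|$. Hence
\begin{equation}\label{ratio}
2\le\frac{b_{k+1}}{b_k}\le32,\qquad \sum_{j>k}\frac1{b_j}\le\frac1{b_k}.
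\end{equation}
Moreover, the positive numbers
$$
\eta_k=2^{-k}+\sqrt{a_{k-1}/b_{k-1}}+\sqrt{a_k/b_k},\qquad k\ge2,
$$
are summable.

For $\theta\in\R$, let $[\theta]$ be its representative modulo $2\pi$ in $(-\pi,\pi]$. The phase $\langle z_k,X_t\rangle$ turns at speed $b_k$, up to the error
$$
N_k(s,t)=[\langle z_k,X_t-X_s\rangle-b_k(t-s)],\qquad s,t\ge0.
$$
Note that $|N_k(s,t)|$ has the same law as $|N_k(0,|t-s|)|$.

\begin{lem}\label{noise}
For all $x$, $k$ and $t$, we have $E^x\sup_{s\le t}N_k(0,s)^2\le30a_kt$.
\end{lem}
{\bf Proof.} The process $L_s=e^{a_ks+iN_k(0,s)}=e^{i\langle z_k,X_s-X_0\rangle+s\psi(z_k)}$ is a martingale, and $E^x|L_t-1|^2=e^{2a_kt}-1$. Since $|L_s|\ge1$,
$$
|N_k(0,s)|\le\frac\pi2|e^{iN_k(0,s)}-1|\le\frac\pi2|L_s-1|.
$$
By Doob's inequality and $|N_k|\le\pi$, the expectation in the lemma is at most $\pi^2\min(1,e^{2a_kt}-1)\le3\pi^2a_kt$.\eop

Fix offsets $w=(w_k)\in(-\pi,\pi]^{\mathbb N}$, an integer $n\ge2$ and a rational number $q$. For $x\in\R^d$ put $t_{n-1}(x)=q$ and, for $k\ge n$,
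\begin{equation}\label{rec}
\begin{gathered}
\theta_k(x)=[\langle z_k,x\rangle+w_k+b_kt_{k-1}(x)],\\
t_k(x)=t_{k-1}(x)-\frac{\theta_k(x)}{b_k},\qquad \rho_k(x)=\pi-|\theta_k(x)|.
\end{gathered}
\end{equation}
Thus $t_k(x)$ is the time nearest to $t_{k-1}(x)$ at which the $k$th clock would read zero if it ran without error. The number $\rho_k(x)$ measures how far this choice is from a tie. With the convention $1/0=\infty$, set
$$
K(w,n,q)=\Big\{x:\ \lim_{k\to\infty}t_k(x)=0,\ \ \sum_{k\ge n}\frac{\eta_k^2}{\rho_k(x)^2}<\infty\Big\},
$$
and let $K(w)$ be the union of these sets over all $n$ and $q$. The set $\{(w,x):x\in K(w)\}$ is Borel.

\begin{lem}\label{semi}
For every $w$, the set $K(w)$ is semipolar.
\end{lem}
{\bf Proof.} Fix $n$ and $q$, and write $K=K(w,n,q)$. The points $x$ of a Borel set $B$ with $P^x(T_B=0)=0$ form a semipolar set \cite[Proposition II.3.3]{BG68}. So it is enough to show that $P^x(T_K=0)=0$ for each $x\in K$.

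{\it Step 1.} Fix $x\in K$. For $k>n$ let
$$
W_k=\sup_{s\le96\pi/b_k}\big(32|N_{k-1}(0,s)|+|N_k(0,s)|\big).
$$
Lemma \ref{noise} gives $E^xW_k^2\le C\eta_k^2$. Therefore
$$
\sum_{k>n}P^x(W_k\ge\rho_k(x))\le C\sum_{k>n}\frac{\eta_k^2}{\rho_k(x)^2}<\infty,
$$
and $P^x$-a.s.\ $W_k<\rho_k(x)$ for all but finitely many $k$. For each fixed $k$ we have $\rho_k(x)>0$, and $N_k(0,s)\to0$ as $s\downarrow0$. Hence $P^x$-a.s.\ there is $s_0>0$ such that, for all $0<s<s_0$,
\begin{align}
b_ns+|N_n(0,s)|&<\rho_n(x),\label{g1}\\
32|N_{k-1}(0,s)|+|N_k(0,s)|&<\rho_k(x)\quad\text{if }k>n\text{ and }b_ks\le96\pi.\label{g2}
\end{align}

{\it Step 2.} Fix such a path and $0<s<s_0$. Write $y=X_s$ and $N_k=N_k(0,s)$. We claim that
\begin{equation}\label{shift}
t_k(y)=t_k(x)-s-N_k/b_k\qquad\text{if }k\ge n\text{ and }b_ks\le96\pi.
\end{equation}
Modulo $2\pi$ we have $\theta_n(y)\equiv\theta_n(x)+b_ns+N_n$. By (\ref{g1}) the right side lies in $(-\pi,\pi)$, so the two sides are equal. This gives (\ref{shift}) for $k=n$. If (\ref{shift}) holds for $k-1$ and $b_ks\le96\pi$, then
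$$
\theta_k(y)\equiv\theta_k(x)+N_k-\frac{b_k}{b_{k-1}}N_{k-1}.
$$
By (\ref{ratio}) and (\ref{g2}) this is again an equality. Substituting it in (\ref{rec}) gives (\ref{shift}) for $k$.

{\it Step 3.} Let $k$ be the largest index with $b_ks\le96\pi$. Then $k\ge n$ by (\ref{g1}), and $b_ks>3\pi$ by (\ref{ratio}). On $K$ we have $|t_k|\le\sum_{j>k}\pi/b_j\le\pi/b_k$. If $y$ were in $K$, then (\ref{shift}) would give $s\le3\pi/b_k$, which is impossible. Hence $T_K\ge s_0>0$.\eop

\begin{lem}\label{hit}
Let $X$ start at $x\in\R^d$. Let $w_1,w_2,\dots$ be independent and uniform on $(-\pi,\pi]$, and independent of $X$. Put $S_0=1+2\pi/b_1$ and
$$
U_k=[\langle z_k,X_{S_{k-1}}\rangle+w_k],\qquad S_k=S_{k-1}-U_k/b_k,\qquad S=\lim_{k\to\infty}S_k.
$$
Then $1\le S<\infty$, and $X_S\in K(w)$ almost surely.
\end{lem}
{\bf Proof.} By (\ref{ratio}), all $S_k$ are at least $1$, the limit exists, and $|S-S_{k-1}|\le2\pi/b_k$. Given $X$ and $w_1,\dots,w_{k-1}$, the variable $U_k$ is uniform on $(-\pi,\pi]$. So $U=(U_k)$ is a sequence of independent uniform variables, and it is \emph{independent of $X$}. The times $S_k$ and $S$ are functions of $U$.

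Put $e_k=N_k(S_{k-1},S)$ and, for $k\ge2$, $V_k=e_k-(b_k/b_{k-1})e_{k-1}$. By the independence just noted and Lemma \ref{noise},
$$
E(e_k^2\mid U)\le60\pi a_k/b_k,\qquad E(V_k^2\mid U)\le C\eta_k^2.
$$
The variable $G_k=\pi-|U_k|$ is uniform on $(0,\pi)$, so $E\min(1,\eta_k^2/G_k^2)\le2\eta_k/\pi$. Since $\sum\eta_k<\infty$, it follows that
\begin{equation}\label{margin}
\sum_{k\ge2}\eta_k^2/G_k^2<\infty\quad\text{a.s.}
\end{equation}
Now apply Chebyshev's inequality and the Borel--Cantelli lemma conditionally on $U$. Almost surely there is $n\ge2$ such that
\begin{equation}\label{V}
|V_k|\le G_k/2\qquad\text{for all }k\ge n.
\end{equation}

Fix an outcome for which (\ref{margin}) and (\ref{V}) hold. Let $y=X_S$ and $s_k=S_k-S-e_k/b_k$. Then $s_k\to0$. By the definitions of $e_k$ and $U_k$,
$$
\langle z_k,y\rangle+w_k+b_ks_k\equiv U_k+b_k(S_k-S_{k-1})=0\pmod{2\pi}.
$$
Also $b_k(s_{k-1}-s_k)=U_k+V_k$. Consequently
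\begin{equation}\label{cong}
\langle z_k,y\rangle+w_k+b_ks_{k-1}\equiv U_k+V_k\pmod{2\pi},
\end{equation}
and $|U_k+V_k|\le\pi-G_k/2$ for $k\ge n$.

Choose a rational $q$ with $b_n|q-s_{n-1}|<G_n/2$, and run the recursion (\ref{rec}) with these $n$ and $q$. By (\ref{cong}),
$$
\theta_n(y)=U_n+V_n+b_n(q-s_{n-1})\in(-\pi,\pi).
$$
Hence $\rho_n(y)>0$ and $t_n(y)=s_n$. By induction and (\ref{cong}), for $k>n$ we get $\theta_k(y)=U_k+V_k$, $t_k(y)=s_k$ and $\rho_k(y)\ge G_k/2$. Together with (\ref{margin}), this shows that $y\in K(w,n,q)$.\eop

\subsection{Proof of Theorem \ref{test}}

(i) For a finite measure $\nu$ on $\R^d$ with Fourier transform $\hat\nu$, and $\lambda>0$, let
$$
\mathcal E_\lambda(\nu)=\int_{\R^d}\frac{\lambda+\re\psi(z)}{|\lambda+\psi(z)|^2}\,|\hat\nu(z)|^2dz.
$$
This is nonincreasing in $\lambda$. Indeed, after a factor $e^{-\varepsilon|z|^2}$ is inserted, Fourier inversion turns it into the Laplace transform of a nonnegative function, and we may then let $\varepsilon\downarrow0$. We use the following criterion, which is \cite[Theorem 5.1]{HSZ15} and is based on \cite[Theorem 1]{R88}: \emph{a L\'evy process with resolvent densities satisfies (H) if and only if $\lim_{\lambda\to\infty}\mathcal E_\lambda(\nu)=0$ for every finite measure $\nu$ with $\mathcal E_1(\nu)<\infty$.}

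Suppose that $X$ fails (H). Choose $\nu$ with $\mathcal E_1(\nu)<\infty$ and $\mathcal E_\lambda(\nu)\to\ell\in(0,\infty)$. Put $\mu(dz)=|\hat\nu(z)|^2dz$. Since $|\lambda+\psi|^2=\lambda^2+|\psi|^2+2\lambda\re\psi$, we have
$$
\left|\frac{\lambda+\re\psi}{|\lambda+\psi|^2}-\frac{\lambda}{\lambda^2+|\psi|^2}\right|\le\frac{\re\psi}{|\lambda+\psi|^2}.
$$
The right side is $\mu$-integrable for $\lambda=1$ and decreases to $0$ as $\lambda\to\infty$. Therefore (compare \cite[Proposition 2.2]{HS16})
\begin{equation}\label{stiel}
\int\frac{\mu(dz)}{\lambda^2+|\psi(z)|^2}\sim\frac{\ell}{\lambda}\qquad\text{as }\lambda\to\infty.
\end{equation}

Let $F(y)=\mu(|\psi|^2\le y)$, which is finite because $\mathcal E_1(\nu)<\infty$. Then (\ref{stiel}) says that $\int_{[0,\infty)}(x+y)^{-1}dF(y)\sim\ell x^{-1/2}$ as $x\to\infty$. For nondecreasing $F$ this implies $F(y)\sim(2\ell/\pi)y^{1/2}$, by the Tauberian theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT}. Hence
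$$
\mu(2^k<|\psi|\le2^{k+1})\sim(2\ell/\pi)\,2^k .
$$
On the set $\{2^k<|\psi|\le2^{k+1}\}$ we have $\re\psi/|1+\psi|^2\ge2^{-k}\alpha_k/9$. So for all large $k$ this set contributes at least $c\alpha_k$ to $\mathcal E_1(\nu)$. It follows that $\sum\alpha_k<\infty$, contrary to the assumption.

(ii) Realize $X$ under $P^x$ as $x+X^0$, where $X^0$ starts at the origin. The event $\{X_S\in K(w)\}$ of Lemma \ref{hit} is jointly measurable in $(x,X^0,w)$, and it has probability one for every $x$. By Fubini's theorem there is a fixed $w$ such that $P^x(X_S\in K(w))=1$ for $m$-a.e.\ $x$. Since $1\le S<\infty$, the Borel set $K=K(w)$ satisfies $P^x(T_K<\infty)=1$ for these $x$. It is semipolar by Lemma \ref{semi}. Taking $m\ne0$ shows that (H) fails.\eop

\section{Proof of Theorem \ref{main}}

We first record two inequalities valid for every Laplace exponent. For $\re z,\re z'\ge0$,
\begin{equation}\label{bern}
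|\phi(z)-\phi(z')|\le3\phi(|z-z'|),\qquad \re\phi(z)\ge\phi(\re z).
\end{equation}
The first follows from $|e^{-zx}-e^{-z'x}|\le\min(2,x|z-z'|)\le3(1-e^{-x|z-z'|})$, and the second from $\re e^{-zx}\le e^{-x\re z}$. When $\phi$ is unbounded on $(0,\infty)$, we define $r_k\uparrow\infty$ by
\begin{equation}\label{rk}
\phi(r_k)=2^k.
\end{equation}

If $\gamma>0$, the theorem follows from Theorem \ref{known}(ii) and (iii). Let $\gamma=0$. By Theorem \ref{known}(i), and since (H) implies $(H_m)$, we only have to prove that $\tau$ satisfies (H). We apply Theorem \ref{test}(i) to its exponent $\psi(z)=\phi(-iz)$.

{\it Step 1. Comparison of $|\psi|$ with $\phi$.} Choose $\beta,R>0$ with $r\phi'(r)\ge\beta\phi(r)$ for $r\ge R$, and put $\Lambda=3^{1/\beta}$. For $r\ge R$ we then have $\phi(r)\ge cr^\beta$ and $\phi(\Lambda r)\ge3\phi(r)$. Let
$$
v(r)=\int_{(0,1/r]}x\,\Pi(dx).
$$
Since $\Pi((1/r,\infty))\le2\phi(r)$, we get $3\phi(r)\le\phi(\Lambda r)\le\Lambda rv(r)+2\phi(r)$. Thus
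\begin{equation}\label{v}
\phi(r)\le\Lambda rv(r),\qquad r\ge R.
\end{equation}
We now use $\sin t\ge t/2$ on $[0,1]$, the Cauchy--Schwarz inequality, $\sin^2t\le2(1-\cos t)$, and the bound $|\psi(r)|\le3\phi(r)$ from (\ref{bern}). They give
\begin{align*}
\frac{rv(r)}2&\le|\im\psi(r)|+\int_{(1/r,\infty)}|\sin rx|\,\Pi(dx)\\
&\le|\psi(r)|+2\sqrt{\phi(r)\re\psi(r)}\le4\sqrt{\phi(r)|\psi(r)|}.
\end{align*}
Combining this with (\ref{v}), we obtain
\begin{equation}\label{comp}
\frac{\phi(|z|)}{64\Lambda^2}\le|\psi(z)|\le3\phi(|z|),\qquad|z|\ge R.
\end{equation}

{\it Step 2. Resolvent densities.} By (\ref{comp}), $(1+\psi)^{-n}$ is integrable for large $n$. It is the Fourier transform of the measure
$$
\frac1{(n-1)!}\int_0^\infty t^{n-1}e^{-t}P(\tau_t\in\cdot)\,dt,
$$
which is therefore absolutely continuous. The resolvent measures have the same null sets as this measure, so they have densities.

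{\it Step 3. The series.} Fix an integer $l$ with $2^l\ge128\Lambda^2$. Let $k$ be large, put $j=k+l$, and suppose that $2^k<|\psi(z)|\le2^{k+1}$. Then $|z|\ge R$, and (\ref{comp}) gives $r_{k-2}\le|z|\le r_j$. We have $r_{i+1}\le\Lambda r_i$ for all large $i$. Hence $\Lambda^{-l-3}\le|z|x\le1$ for $x\in(1/r_{j+1},1/r_j]$, and so
$$
\re\psi(z)\ge c\,\Pi\big((1/r_{j+1},1/r_j]\big)\ge c\,r_j\big(v(r_j)-v(r_{j+1})\big).
$$
On the other hand, $|\psi(z)|\le\phi(r_j)\le\Lambda r_jv(r_j)$ by (\ref{v}). Therefore, for all large $k$,
$$
\alpha_k(\psi)\ge c\left(1-\frac{v(r_{k+l+1})}{v(r_{k+l})}\right).
$$
The numbers $v(r_j)$ are positive and decrease to $0$. The product of the ratios $v(r_{j+1})/v(r_j)$ thus diverges to $0$, which forces $\sum_k\alpha_k(\psi)=\infty$. By Theorem \ref{test}(i), $\tau$ satisfies (H).\eop

\section{Proof of Theorem \ref{sharp}}

Recall that if $X$ is a L\'evy process with exponent $\psi$, then $X_\tau$ is a L\'evy process with exponent $\Psi=\phi\circ\psi$.

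\subsection{Proof of part (i)}

{\it Step 1. Construction.} For $n\ge1$ let $p_n=2^{-n}$ and $q_n=4^{-n^2}$. Choose powers of two $M_1,M_2,\dots$ so large that
$$
M_n\ge q_{n+1}^{-8},\qquad M_{n+1}\ge M_n^2,\qquad h(r)\le4^{-2n-3}\ \text{ for }r\ge M_n.
$$
Let $a=(a_n)$ stand for either $p=(p_n)$ or $q=(q_n)$, and define
$$
\phi_a(z)=\sqrt z+\sum_{n\ge1}a_nM_n(1-e^{-z/M_n}).
$$
Since $\sum a_n<\infty$, this is the Laplace exponent of a driftless subordinator. Let $X$ correspond to $\phi_p$ and $\tau$ to $\phi_q$. Then $\Psi(z)=\phi_q(\phi_p(-iz))$.

For real $z$ we have $\re\phi_a(-iz)\ge(|z|/2)^{1/2}$, and so $\re\Psi(z)\ge(|z|/2)^{1/4}$ by (\ref{bern}). By Fourier inversion, $X$, $\tau$ and $X_\tau$ have $C^\infty$ transition densities.

{\it Step 2. Growth of the exponents.} Both sequences satisfy $a_{n+1}\le a_n/2$ and $a_{n+1}M_{n+1}\ge2a_nM_n$. For $n\ge2$ and $M_{n-1}\le r\le M_n$ it follows that
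$$
\phi_a(r)\le\sqrt r+2a_{n-1}M_{n-1}+2a_nr\le\sqrt r+3a_{n-1}r,\qquad
r\phi_a'(r)\ge\frac{\sqrt r}2+\frac{a_nr}3 .
$$
Thus $r\phi_a'(r)/\phi_a(r)\ge a_n/(9a_{n-1})$ on this interval. For $a=p$ the bound equals $1/18$, so $X$ satisfies (H) by Theorem \ref{main}. For $a=q$ it is at least $4^{-2n-1}\ge h(r)$, as required.

{\it Step 3. The exponent $\Psi$ at lattice points.} Let $n\ge2$, and let $y$ be a positive multiple of $2\pi M_{n-1}$. The terms of $\phi_a(-iy)$ with index less than $n$ vanish. Applying $|1-e^{it}+it|\le t^2/2$ to the others gives
\begin{equation}\label{lat}
\Big|\phi_a(-iy)+iy\sum_{l\ge n}a_l\Big|\le\sqrt y+\frac{a_ny^2}{M_n}.
\end{equation}
Let $J_n$ be the set of integers $j$ with $M_{n-1}\le2^j\le4^{-2n-1}M_n$. For $j\in J_n$ put
$$
u=2\pi2^j,\qquad z_{n,j}=2^{n-1}u,\qquad\delta=2^n\big(\sqrt u+u^2/M_n\big),\qquad Q_n=\sum_{l\ge n}q_l .
$$
Since $\sum_{l\ge n}p_l=2^{1-n}$, (\ref{lat}) yields $|\phi_p(-iz_{n,j})+iu|\le\delta$. By (\ref{bern}), and by (\ref{lat}) with $a=q$ and $y=u$,
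\begin{equation}\label{err}
|\Psi(z_{n,j})+iQ_nu|\le3\phi_q(\delta)+\sqrt u+q_nu^2/M_n.
\end{equation}
Furthermore,
$$
\phi_q(\delta)\le\sqrt\delta+\sum_{l<n}q_l\min(M_l,\delta)+2q_n\delta\le2\sqrt{M_{n-1}\delta}+2q_n\delta .
$$
Since $M_{n-1}\le u\le M_n$ and $M_{n-1}\le M_n^{1/2}$, we also have
$$
\sqrt{M_{n-1}\delta}\le2^n\big(M_{n-1}^{1/2}u^{1/4}+uM_n^{-1/4}\big)\le2^{n+1}u^{3/4}.
$$
Inserting these bounds in (\ref{err}), we find, with an absolute constant $C$,
\begin{equation}\label{eps}
\varepsilon_{n,j}:=\frac{|\Psi(z_{n,j})+iQ_nu|}{Q_nu}\le C2^n\left(\frac{2^{-j/4}}{q_n}+\frac{2^j}{M_n}\right).
\end{equation}

{\it Step 4. The series.} Summing two geometric series in (\ref{eps}) and using $M_{n-1}\ge q_n^{-8}$, we get
\begin{equation}\label{sum}
\sum_{j\in J_n}\sqrt{\varepsilon_{n,j}}\le C2^{n/2}\big(q_n^{-1/2}M_{n-1}^{-1/8}+4^{-n}\big)\le C2^{-n}.
\end{equation}
In particular $\varepsilon_{n,j}\to0$ uniformly in $j$ as $n\to\infty$. Since $Q_n/q_n\to1$, the ratio $|\Psi(z_{n,j})|/(q_n2^j)$ tends uniformly to $2\pi\in(4,8)$. So, for large $n$, the integer $k$ defined by $2^k=4q_n2^j$ satisfies $2^k<|\Psi(z_{n,j})|\le2^{k+1}$, and $\alpha_k(\Psi)\le2\varepsilon_{n,j}$.

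As $j$ runs through $J_n$, the number $q_n2^j$ runs through all powers of two in $[q_nM_{n-1},q_{n+1}M_n]$. These intervals cover a half-line, so every large $k$ arises in this way. By (\ref{sum}), $\sum_k\sqrt{\alpha_k(\Psi)}<\infty$. Theorem \ref{test}(ii) shows that $X_\tau$ fails (H), and even fails $(H_m)$ for every nonzero $\sigma$-finite $m$.\eop

\subsection{Proof of part (ii)}

\begin{lem}\label{sub}
Let $X$ be a L\'evy process on $\R^d$ with transition densities and exponent $\psi$, and put $g(r)=\inf\{\re\psi(z):|\psi(z)|\ge r\}$. Let $\tau$ be a subordinator. Suppose that $\phi$ is bounded, or that $\phi$ is unbounded and the numbers $r_k$ of (\ref{rk}) satisfy $\sum_kg(r_{k+1})/r_k=\infty$. Then $X_\tau$ satisfies (H).
\end{lem}
{\bf Proof.} If $\phi$ is bounded, then $\tau$ is a compound Poisson process and $X_\tau$ holds at its starting point for a positive time. Only the empty set is then thin, so (H) holds.

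Let $\phi$ be unbounded. Then $\tau_t>0$ a.s.\ for $t>0$, so $X_\tau$ has transition densities and hence resolvent densities. Suppose that $2^{k+3}<|\Psi(z)|\le2^{k+4}$. By (\ref{bern}), $\phi(|\psi(z)|)>2^{k+1}$, that is, $|\psi(z)|>r_{k+1}$. By (\ref{bern}) again and the concavity of $\phi$,
$$
\re\Psi(z)\ge\phi(g(r_{k+1}))\ge2^k\min\big(1,g(r_{k+1})/r_k\big).
$$
Thus $\alpha_{k+3}(\Psi)\ge\frac1{16}\min(1,g(r_{k+1})/r_k)$, and Theorem \ref{test}(i) applies.\eop

Now let $\tau$ be a driftless subordinator. If $\tau$ satisfies (H), we take $X$ to be uniform motion at unit speed. Otherwise $\phi$ is unbounded, and (\ref{PI}) fails by Theorem \ref{main}.

In that case the ratios $r_{k+1}/r_k$ are unbounded. Indeed, if they were at most $\Lambda$, then for $r_k\le r\le r_{k+1}$ concavity would give
$$
\phi'(r)\ge\frac{\phi(r_{k+2})-\phi(r_{k+1})}{r_{k+2}}\ge\frac{\phi(r)}{\Lambda^2r},
$$
and (\ref{PI}) would hold. Choose $k_1<k_2<\cdots$ such that $u_n=r_{k_n}$ and $v_n=r_{k_n+1}$ satisfy $u_n/v_n\le2^{-n}$. Let $X$ be the subordinator with Laplace exponent
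\begin{equation}\label{expo}
z+\sum_{n\ge1}\frac{u_nz}{v_n+z}.
\end{equation}
Its drift coefficient is $1$, so it fails (H) by Theorem \ref{known}(ii). Its L\'evy measure $\sum_nu_nv_ne^{-v_nx}dx$ is infinite and absolutely continuous, which implies that $X$ has transition densities \cite[Theorem 27.7]{Sa99}.

The exponent $\psi$ of $X$ satisfies $|\psi(z)|\le2|z|$. So if $|\psi(z)|\ge v_n$, then $|z|\ge v_n/2$ and
$$
\re\psi(z)\ge\frac{u_nz^2}{v_n^2+z^2}\ge\frac{u_n}5.
$$
Hence $g(r_{k_n+1})/r_{k_n}\ge1/5$ for every $n$. By Lemma \ref{sub}, $X_\tau$ satisfies (H).\eop

\section{Arbitrary subordinators and remark}

By Theorem \ref{sharp}(i), (H) need not survive subordination, even for L\'evy processes with smooth densities. It does survive when it comes from Rao's condition, whether or not the subordinator satisfies (H).

\begin{pro}\label{all}
Let $X$ be a L\'evy process on $\R^d$ with transition densities whose exponent satisfies (\ref{rao}). Then $X_\tau$ satisfies (H) for every subordinator $\tau$.
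\end{pro}
{\bf Proof.} We use Lemma \ref{sub}, and may assume that $\phi$ is unbounded. If $\lambda\ge1$ and $\lambda f(\lambda)<r\le|\psi(z)|$, then (\ref{rao}) forces $\lambda<1+\re\psi(z)$. So the set $\{\lambda\ge1:\lambda f(\lambda)<r\}$ has Lebesgue measure at most $g(r)$. Since $g$ is nondecreasing, Fubini's theorem gives
$$
\sum_{k\ge1}\frac{g(r_{k+1})}{r_k}\ge\int_{r_1}^\infty\frac{g(r)}{r^2}\,dr\ge\int_1^\infty\frac{d\lambda}{\max(r_1,\lambda f(\lambda))}=\infty.
$$
\eop

\begin{rem}\label{rem}\rm
(i) With $\tau_t=t$, the estimates in the proofs of Lemma \ref{sub} and Proposition \ref{all} show that (\ref{rao}) implies $\sum_k\alpha_k(\psi)=\infty$. The converse is false. The process $X$ of Theorem \ref{sharp}(i) has a divergent series by Section 3, while Proposition \ref{all} shows that it cannot satisfy (\ref{rao}).

(ii) No summable lower bound on $\alpha_k$ implies (H). Given $c_k>0$ with $\sum c_k<\infty$, take $u_k=c_k2^k$ and $v_k=2^k$ in (\ref{expo}). This subordinator has positive drift and so fails (H). The estimate that follows (\ref{expo}) gives $\alpha_k(\psi)\ge c\,c_k$ for all $k$.

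(iii) Let $\Gamma\subset\R^d$ be a connected set, for instance a curve, on which $\psi$ is unbounded. Suppose that $\re\psi\le C|\psi|/\log^p(2+|\psi|)$ on $\Gamma$ for some $p>2$. Then $\alpha_k(\psi)=O(k^{-p})$, and (H) fails by Theorem \ref{test}(ii), whatever the behaviour of $\psi$ off $\Gamma$.

(iv) Theorem \ref{test} is not a full characterization of (H). It gives no answer when $\sum\alpha_k<\infty$ and $\sum\sqrt{\alpha_k}=\infty$. The square root is needed only for (\ref{margin}), and we have not decided the following.

\medskip\noindent{\bf Question} Is there a L\'evy process that satisfies (H) and has $\sum_k\alpha_k(\psi)<\infty$?
\end{rem}

\end{document}
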